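\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lor}{\mathrm{Lor}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ob}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Anchored convergence of spacetimes and\\ the complexity of the problem of observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Borel complexity of the classification of spacetimes up to isometry. For smooth Lorentzian metrics on any connected manifold, and for vacuum initial data modulo gauge, the equivalence relation is Borel and reduces to the universal countable relation $E_\infty$. No completeness or causality condition is required. The bound is attained by globally hyperbolic vacuum metrics on $\R^4$ and by vacuum data on $\R^3$. Thus, these classification problems are strictly simpler than that of countable graphs. We also construct one Borel observable which is complete on the closed universes of finite past or future volume, and on the closed vacuum universes with a Cauchy hypersurface whose mean curvature does not change sign. The proofs use the anchored convergence and the Wick rotation of Burgos, Flores and S\'anchez.
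\end{abstract}

\tableofcontents

\section{Introduction}

{\bf The problem of observables.} In general relativity, an observable is a function of the metric which takes equal values on isometric spacetimes. It is {\em complete} if it separates non-isometric ones. The search for complete observables goes back to Bergmann \cite{Ber}. Torre \cite{Tor} showed that closed vacuum universes have no nontrivial observables given by spatial integrals of local functions, and Dittrich et al.\ \cite{DHKN} argued that chaos obstructs continuous ones.

Panagiotopoulos, Sparling and Christodoulou \cite{PSC} formulated the problem in descriptive set theory. They proved that no complete real-valued observable is Borel, even for vacuum metrics on $\R^4$. Their program leaves two questions. What is the exact position of isometry in the hierarchy of Borel reducibility? Which natural classes of spacetimes do have complete observables? On the first one, Broukal et al.\ \cite{BDBC} expressed the expectation that the obstructions in general relativity are more severe than those for countable graphs.

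Exact answers are known for some Riemannian and metric problems. Hjorth and Kechris \cite{HK} found the complexity of Riemann surfaces, Hjorth treated connected locally compact complete metric spaces (see \cite[Ch.~7]{GK}), and Bergfalk and Smythe \cite{BS} studied hyperbolic manifolds. Spacetimes differ in that they carry no distance, they are typically incomplete, and a point of a spacetime does not determine a compact set of frames. The last fact is visible even on a torus, where the diffeomorphisms act ergodically on the flat Lorentzian metrics of unit volume \cite{Mou}.

Here we answer the first question, and we answer the second one for a large class of closed universes.

\subsection{Overview}

\noindent{\bf Anchors and the upper bound.} Burgos, Flores and S\'anchez \cite{BFS} studied the non-uniqueness of Lorentzian Cheeger--Gromov limits. They removed the effect of boosts by adding to the basepoint a timelike direction, called an {\em anchor}, and they used anchors to Wick rotate the metric into a Riemannian one. We apply this idea to all the anchors of a spacetime at once.
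\begin{quote}
{\em An anchored spacetime can be encoded by a point of the Hilbert cube. The difficulty of the classification lies only in forgetting the anchor, which ranges over a locally compact space.}
\end{quote}
Let $\Lor(M)$ be the space of smooth Lorentzian metrics on a connected manifold $M$. Let $\C(\Sigma)$ be the space of smooth vacuum initial data on a connected $3$-manifold $\Sigma$. Two data are {\em gauge equivalent} if their maximal globally hyperbolic developments are isometric as time-oriented manifolds. Both spaces give rise to {\em anchored families}, that is, families of spacetimes which are continuous for anchored convergence (Definition \ref{d:family}). Denote by $E_\infty$ the universal countable Borel equivalence relation (\S\ref{s:borel}).

\begin{theorem}\label{t:upper}
In every anchored family, isometry is a Borel equivalence relation and is Borel reducible to $E_\infty$. In particular, this holds for isometry on $\Lor(M)$ and for gauge equivalence on $\C(\Sigma)$.
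\end{theorem}

The proof provides an explicit complete invariant, which is a countable family of compact subsets of the Hilbert cube.

\medskip
\noindent{\bf Vacuum solutions attain the bound.} We place small gravitational waves along an orbit of a hyperbolic lattice in the Milne universe, and show that the spacetime determines the pattern of the waves.

\begin{theorem}\label{t:lower}
The relation $E_\infty$ is Borel reducible to each of the following:
\begin{itemize}
\item[(a)] gauge equivalence of complete vacuum data on $\R^3$ with constant mean curvature;
\item[(b)] isometry of globally hyperbolic vacuum metrics on $\R^4$;
\item[(c)] isometry of globally hyperbolic metrics on $\R\times\mathbb S^3$ conformal to de Sitter spacetime.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:exact}
Isometry on $\Lor(\R^4)$, isometry of vacuum metrics on $\R^4$, and gauge equivalence on $\C(\R^3)$ are Borel bireducible with $E_\infty$. Each of them is strictly simpler than isomorphism of countable graphs. None of them is Borel reducible to the orbit relation of finitely many commuting Borel flows.
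\end{corollary}

So, in the sense of Borel reducibility, the expectation in \cite{BDBC} does not hold.

\medskip
\noindent{\bf Closed universes.} By Theorem \ref{t:lower}(c), a compact Cauchy hypersurface does not simplify the problem by itself. A big bang does, because the volume of the past of a point is then a canonical time function and selects a compact set of anchors.

\begin{theorem}\label{t:closed}
Every anchored family of spacetimes has a Borel observable $\Ob$ with the following property. Suppose that $M_x$ is globally hyperbolic with a compact Cauchy hypersurface $\Sigma$, and that
\begin{itemize}
\item[(a)] $I^-(\Sigma)$ or $I^+(\Sigma)$ has finite volume, or
\item[(b)] $M_x$ is a product $(\R\times\Sigma,-dt^2+h)$.
\end{itemize}
Then $\Ob(x')=\Ob(x)$ if and only if $M_{x'}$ is isometric to $M_x$.

In particular, for closed $\Sigma$, the observable is complete on those data in $\C(\Sigma)$ whose development has a spacelike Cauchy hypersurface with mean curvature $H\geq0$ everywhere, or $H\leq 0$ everywhere.
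\end{theorem}

This includes the constant mean curvature sector, whose quotient by diffeomorphisms was described by Isenberg and Marsden \cite{IM}. Part (a) needs no field equation and no special slicing. We do not decide the second question for all closed vacuum universes (Remark \ref{r:open}).

\subsection{Outline by sections}

\noindent{\bf \S\ref{s:prel}, \S\ref{s:anchors}. Encoding anchored spacetimes.} After the preliminaries, we Wick rotate the bundle of frames and construct the code $\iota$. The use of frames to compare limits of spacetimes goes back to Geroch \cite{Ger}, and the Riemannian metric we obtain is Schmidt's \cite{Sch}.

\smallskip
\noindent{\bf \S\ref{s:upper}, \S\ref{s:lower}. The exact complexity.} Theorem \ref{t:upper} is proved by adapting the method of countable sections of Kechris \cite{Kec} and Hjorth \cite{HK,GK}. Parts (a) and (b) of Theorem \ref{t:lower} combine the conformal method with a uniqueness lemma for non-compact hypersurfaces of constant mean curvature. Part (c) is in Appendix \ref{a:dS}.

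\smallskip
\noindent{\bf \S\ref{s:closed}. Complete observables.} We prove Theorem \ref{t:closed}. The time function used there is the cosmological volume function of Garc\'ia-Heveling \cite{GH}, suggested as a canonical anchor in \cite{BFS}.

\section{Preliminaries on Borel reducibility and families of spacetimes}\label{s:prel}

\subsection{Borel reducibility}\label{s:borel}

Let $E,E'$ be equivalence relations on standard Borel spaces $X,X'$. We say that $E$ is {\em Borel reducible} to $E'$, and write $E\leq_BE'$, if there is a Borel map $f:X\to X'$ such that $x\,E\,x'$ if and only if $f(x)\,E'f(x')$. A {\em Borel observable} for $E$ is an $E$-invariant Borel map into a standard Borel space. Any such space embeds in $\R$ by a Borel map, so the observable may be taken real-valued.

A countable group $\Gamma$ acts on $2^\Gamma$ by the shift $(\gamma x)(\gamma')=x(\gamma^{-1}\gamma')$. The orbit relation for the free group $F_2$ is $E_\infty$. We use the following results.
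\begin{itemize}
\item[(D1)] Every Borel equivalence relation with countable classes is Borel reducible to $E_\infty$. If $\Gamma$ contains $F_2$, then $E_\infty$ is Borel reducible to the shift relation on $2^\Gamma$ \cite[\S1]{DJK}.
\item[(D2)] Let $E$ be Borel and let $f$ be a Borel map from $X$ to a standard Borel space. If the image of each $E$-class is countable, and the images of distinct classes are disjoint, then $E\leq_BE_\infty$ (Kechris; see \cite[Lemma 7.6.1]{Kan}).
\item[(D3)] Isomorphism of countable graphs is not a Borel relation, and $E_\infty$ is Borel reducible to it \cite{Gao}. The relation $E_\infty$ is not Borel reducible to the orbit relation of a Borel action of $\R^k$, since these orbit relations are essentially hyperfinite and $E_\infty$ is not \cite{JKL}.
\end{itemize}

For a compact metric space $Z$, let $\K(Z)$ be the space of its compact subsets, including $\emptyset$. Its Borel structure is generated by the sets $\{Q:Q\cap U\neq\emptyset\}$ with $U$ open. Membership, inclusion and finite unions are Borel.

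\subsection{Anchored families}

Manifolds are smooth, connected and second countable, of dimension $n+1\geq2$. A {\em spacetime} is a time-oriented Lorentzian manifold, and isometries of spacetimes preserve the time orientation. A {\em frame} is an orthonormal basis $(e_0,\dots,e_n)$ of a tangent space, with $e_0$ timelike and future-directed. The frames form a principal bundle $\pi:P\to M$ whose group $G$ is the orthochronous Lorentz group. The vector $e_0$ is an anchor in the sense of \cite{BFS}, and the frames with a given anchor form a compact set.

Sections \ref{s:anchors} and \ref{s:upper} apply equally to Lorentzian manifolds without time orientation and to all their isometries. One then takes all orthonormal bases and $G=O(1,n)$. This is the convention we use for $\Lor(M)$.

\begin{definition}\label{d:family}
An {\em anchored family} is a Polish space $X$ together with a spacetime $(M_x,g_x)$ and a frame $b_x\in P_x$ for each $x\in X$, subject to the following condition. If $x_j\to x$ and $U\subset M_x$ is a connected, relatively compact open set containing $\pi(b_x)$, then for large $j$ there are embeddings $\phi_j:U\to M_{x_j}$ such that
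$$\phi_j^*g_{x_j}\to g_x\ \hbox{ in $C^2$ on compact sets},\qquad (d\phi_j)^{-1}b_{x_j}\to b_x .$$
We write $x\cong x'$ if $M_x$ and $M_{x'}$ are isometric, with no condition on the frames.
\end{definition}

This is the anchored convergence of \cite[\S5.2]{BFS}, with a chosen adapted frame. No completeness is assumed, so limits are far from unique. The invariants below will be semicontinuous, which is enough for our purposes.

\begin{example}\label{e:families}
(1) Give $\Lor(M)$ the topology of smooth convergence on compact sets and fix $p\in M$. The pairs $(g,b)$, with $b$ a $g$-orthonormal frame at $p$, form an anchored family. There is a Borel section $g\mapsto(g,b)$: in a fixed dense sequence of bases of $T_pM$, take the first one whose first vector is timelike, and apply Gram--Schmidt.

(2) Give $\C(\Sigma)$ the same topology. To a datum $(h,K)$ assign its maximal globally hyperbolic development \cite{CBG}. As frame, take the future unit normal at a fixed point of $\Sigma$ and the orthonormalization of a fixed basis. This is an anchored family by the {\em Cauchy stability theorem} \cite[\S7.6]{HE}, which states the following. Suppose $(h_j,K_j)\to(h,K)$, let $U$ be a relatively compact open subset of the development of $(h,K)$, and let $k\in\mathbb N$. Then, for large $j$, there are embeddings $\phi_j$ of $U$ in the development of $(h_j,K_j)$, which preserve the time orientation and are the identity on $U\cap\Sigma$, such that $\phi_j^*g_j\to g$ in $C^k$.
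\end{example}

The second fundamental form is taken so that $H=\mathrm{tr}\,K$ is positive on hypersurfaces which expand towards the future.

\section{Wick rotation and the encoding of anchored spacetimes}\label{s:anchors}

\subsection{The Wick-rotated bundle of frames}

Let $N=\dim P$ and fix a basis of the Lie algebra of $G$. The standard horizontal fields of the Levi-Civita connection and the fundamental vertical fields define a parallelism $v\mapsto X_v$, $v\in\R^N$, of $P$. Let $\hat g$ be the Riemannian metric for which this parallelism is orthonormal. On the horizontal space at $y=(e_0,\dots,e_n)$, it is the Wick-rotated metric $g+2\,e_0^\flat\otimes e_0^\flat$.

Let $\hat d$ be the distance of $\hat g$ truncated at $1$, with value $1$ between different components. Balls $B(y,s)$ refer to $\hat d$ and are open. As $\hat g$ may be incomplete, we also need
$$r(y)=\sup\{s<1:\ B(y,s)\hbox{ has compact closure}\}.$$
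This function is positive and $1$-Lipschitz. Isometries of spacetimes preserve $X_v$, $\hat d$ and $r$.

Let $D$ be the finite group of diagonal matrices in $G$. It meets every component of $G$. For $k\in D$, write $y\cdot k=y*k$ for the right translate of $y$. For $v\in\R^N$, write $y\cdot v$ for the time-one flow of $X_v$, when it is defined, and put
$$y*v=y\cdot\big(r(y)\,v\big),\qquad |v|<1 .$$
This point always exists, because the integral curve has length less than $r(y)$. It depends continuously on $(y,v)$. Let $W$ be the countable set of finite words, including the empty one, whose letters are elements of $D$ or rational vectors with $|v|<1$. Define $y*w$ for $w\in W$ by applying the letters successively.

\begin{lemma}\label{l:dense}
For every $y\in P$, the set $y*W$ is dense in $P$.
\end{lemma}
\begin{proof}
By continuity, its closure is invariant under $z\mapsto z*v$ for all real $v$ with $|v|<1$. The points $z*v$ cover a neighborhood of $z$, so the closure is a union of components of $P$. It is also invariant under $D$, which permutes the components transitively.
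\end{proof}

\subsection{The code of an anchored spacetime}

\begin{definition}
Let $Z=[0,1]^{W\sqcup(W\times W)}$. The {\em code} of $y\in P$ is
$$\iota(y)=\Big(\big(r(y*w)\big)_{w\in W},\ \big(\hat d(y*w,\,y*w')\big)_{w,w'\in W}\Big)\in Z .$$
For $A\subset P$ we put $[A]=\overline{\iota(A)}\in\K(Z)$.
\end{definition}

The map $\iota:P\to Z$ is continuous. Hence $[A]\subset\iota(P)$ whenever $A$ is relatively compact.

\begin{proposition}\label{p:code}
Let $y,y'$ be frames of spacetimes $M,M'$ of the same dimension. Then $\iota(y)=\iota(y')$ if and only if an isometry $M\to M'$ maps $y$ to $y'$. In particular, $\iota(P)$ and $\iota(P')$ are equal if $M$ and $M'$ are isometric, and disjoint otherwise.
\end{proposition}
\begin{proof}
Isometries preserve codes. Conversely, assume $\iota(y)=\iota(y')$. Then $F(y*w)=y'*w$ is a well-defined bijection between dense subsets of $P$ and $P'$, and it preserves $\hat d$ and $r$. Let $z_j\in y*W$ converge to $z\in P$. The sequence $F(z_j)$ is Cauchy and $r(F(z_j))\to r(z)>0$. So it lies eventually in a relatively compact ball, and it converges. The same applies to $F^{-1}$. Therefore $F$ extends to a homeomorphism $P\to P'$ which preserves $r$.

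By continuity, $F$ commutes with $D$, and $F(z\cdot v)=F(z)\cdot v$ whenever $|v|<r(z)$. The map $v\mapsto z\cdot v$ is a diffeomorphism near $0$. Thus $F$ is a diffeomorphism and $F_*X_v=X_v$ for all $v$. It follows that $F$ commutes with the identity component of $G$, and hence with $G$. So $F$ covers a diffeomorphism $f:M\to M'$. The standard horizontal fields at a frame project to the vectors of that frame, and so $F(z)=df(z)$ for every frame $z$. Then $f$ is the required isometry.
\end{proof}

\subsection{Borel dependence on the spacetime}

Fix an anchored family and put $y_w(x)=b_x*w$. Call $\omega$ a {\em real word} if its letters lie in $D\sqcup\R^N$, and define $y\cdot\omega$ letter by letter. The real words form a countable disjoint union $\Omega$ of Euclidean spaces.

\begin{lemma}\label{l:semi}
The set of $(x,\omega)\in X\times\Omega$ for which $b_x\cdot\omega$ exists is open. Where they are defined, $r(b_x\cdot\omega)$ is lower semicontinuous in $(x,\omega)$, and $\hat d(b_x\cdot\omega,b_x\cdot\omega')$ is upper semicontinuous in $(x,\omega,\omega')$.
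\end{lemma}
\begin{proof}
Let $x_j\to x$ and let $C\subset P_x$ be compact. Use $\phi_j$ and Gram--Schmidt to identify a neighborhood of $C$ with an open subset of $P_{x_j}$. These identifications commute with $D$. Under them, $b_{x_j}\to b_x$ and the fields $X_v$ converge in $C^1$, because the metrics converge in $C^2$. So the integral curves of these fields converge, which proves openness. The metrics $\hat g$ converge uniformly on $C$, so the lengths of fixed curves converge. This gives the upper semicontinuity of $\hat d$.

Finally, let $y=b_x\cdot\omega$ and $s'<s<r(y)$, and take $C$ to contain the closure of $B(y,s)$. If $y_j\in P_{x_j}$ converge to $y$, then for large $j$ no curve of length at most $s'$ starting at $y_j$ leaves $C$. Hence $r(y_j)\geq s'$.
\end{proof}

By induction on the length of $w$, we have $y_w(x)=b_x\cdot\omega_w(x)$ for a Borel map $\omega_w:X\to\Omega$. Therefore $r(y_w(x))$, $\hat d(y_w(x),y_{w'}(x))$ and $\iota(y_w(x))$ are Borel functions of $x$.

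We say that open sets $A_x\subset P_x$ form a {\em Borel field} if $\{x:y_w(x)\in A_x\}$ is Borel for each $w\in W$. Examples are the sets $\iota^{-1}(U)$ with $U\subset Z$ open, the balls $B(b_x,s)$, the relatively compact balls
$$B_w(x)=B\big(y_w(x),\,r(y_w(x))/2\big),$$
and finite intersections of these. By Lemma \ref{l:dense}, the balls $B_w(x)$ cover $P_x$.

\begin{lemma}\label{l:field}
If $A_x$ is a Borel field, then $x\mapsto[A_x]\in\K(Z)$ is Borel.
\end{lemma}
\begin{proof}
By Lemma \ref{l:dense} and the continuity of $\iota$, the set $[A_x]$ meets an open set $U$ if and only if there is $w\in W$ with $y_w(x)\in A_x$ and $\iota(y_w(x))\in U$.
\end{proof}

\section{Forgetting the anchor: the upper bound}\label{s:upper}

Fix a countable base $\mathcal U$ of $Z$. For $y\in P$, $U\in\mathcal U$ and $s>0$, put
$$Q(y,U,s)=\big[B(y,s)\cap\iota^{-1}(U)\big].$$

\begin{definition}
A pair $(U,s)\in\mathcal U\times\mathbb Q$ is {\em stable at $y$} if $0<2s<r(y)$, $\iota(y)\in U$ and $Q(y,U,s/2)=Q(y,U,2s)$. Let $\mathcal S(M)$ be the set of all $Q(y,U,s)$ such that $y\in P$ and $(U,s)$ is stable at $y$.
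\end{definition}

\begin{lemma}\label{l:stable}
Every frame has a stable pair. The set $\mathcal S(M)$ is countable, and its elements are nonempty subsets of $\iota(P)$.
\end{lemma}
\begin{proof}
Fix $y$ and a rational $s$ with $0<2s<r(y)$. It suffices to find $U\in\mathcal U$ containing $\iota(y)$ with
$$\iota(B(y,2s))\cap U\subset\iota(B(y,s/2)).$$
If there is none, we can choose $z_j\in B(y,2s)$ with $\iota(z_j)\to\iota(y)$ and $\iota(z_j)\notin\iota(B(y,s/2))$. A subsequence converges to some $z\in P$, and $\iota(z)=\iota(y)$. By Proposition \ref{p:code}, an isometry of $M$ maps $z$ to $y$. It maps $z_j$ into $B(y,s/2)$ for large $j$, and it preserves codes. This is a contradiction.

Now let $(U,s)$ be stable at $y$, and let $\hat d(y,y')<s/2$. Then $B(y,s/2)\subset B(y',s)\subset B(y,2s)$, so that $Q(y',U,s)=Q(y,U,s)$. We may take $y'$ in a fixed countable dense set. Hence $\mathcal S(M)$ is countable. Finally, $Q(y,U,s)$ contains $\iota(y)$, and it is contained in $\iota(P)$ because $B(y,s)$ is relatively compact.
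\end{proof}

By construction, $\mathcal S(M)$ depends only on the isometry class of $M$. By Proposition \ref{p:code} and Lemma \ref{l:stable}, non-isometric spacetimes have disjoint nonempty sets $\mathcal S$. This is the complete invariant announced after Theorem \ref{t:upper}.

\begin{proof}[Proof of Theorem \ref{t:upper}]
We have $\iota(P_{x'})=\bigcup_{w}[B_w(x')]$. So $x\cong x'$ if and only if $\iota(b_x)\in[B_w(x')]$ for some $w\in W$. By Lemma \ref{l:field}, this relation is Borel.

Enumerate $\mathcal U\times\mathbb Q$, and let $f(x)=Q(b_x,U,s)$, where $(U,s)$ is the first pair which is stable at $b_x$. Again by Lemma \ref{l:field}, $f$ is Borel. The image of the class of $x$ is contained in $\mathcal S(M_x)$. Thus the images of classes are countable and pairwise disjoint, and (D2) applies. The assertions on $\Lor(M)$ and $\C(\Sigma)$ follow from Example \ref{e:families}.
\end{proof}

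\section{Vacuum spacetimes of maximal complexity}\label{s:lower}

Let $(\Hy^3,h_0)$ be hyperbolic space, and let $\Gamma$ be a torsion-free cocompact lattice of orientation-preserving isometries. It contains $F_2$. By (D1), it suffices to reduce the shift relation on $2^\Gamma$ to the relations in Theorem \ref{t:lower}.

\subsection{The initial data}

A symmetric $2$-tensor is {\em TT} if it is traceless and divergence-free.

\begin{lemma}\label{l:TT}
There is a continuous map $x\mapsto\sigma_x$ from $2^\Gamma$ to the smooth TT tensors on $\Hy^3$ with the following properties. The tensors are uniformly bounded, and $\gamma_*\sigma_x=\sigma_{\gamma x}$ for $\gamma\in\Gamma$. If $\phi$ is an isometry of $\Hy^3$ with $\phi_*\sigma_x=\sigma_{x'}$, then $\phi\in\Gamma$ and $x'=\phi x$.
\end{lemma}
\begin{proof}
In $\R^3$, fix a vector $e\neq0$ and put $m=\xi\times e$, $m'=\xi\times m$. The symbol $i(m\otimes m'+m'\otimes m)$ defines a real differential operator, which sends each nonzero $f\in C_c^\infty$ to a nonzero TT tensor. The TT condition is conformally covariant. So every ball of $\Hy^3$ supports a nonzero TT tensor.

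Choose $o\in\Hy^3$ and $\rho>0$ with $d(o,\gamma o)>4\rho$ for all $\gamma\neq1$. Take four points of $B(o,\rho)$ which do not lie in a totally geodesic plane. Let $\sigma$ be a sum of four nonzero TT tensors with distinct supremum norms, supported in very small balls around these points. An isometry which preserves $\sigma$ preserves each summand, and so it fixes the circumcenter of each of the four supports. These circumcenters do not lie in a plane, and so the isometry is the identity. Define
$$\sigma_x=\sum_{\gamma\in\Gamma}\big(1+x(\gamma)\big)\,\gamma_*\sigma .$$
Only the last assertion needs proof. The supports of the terms have diameter at most $2\rho$, and their mutual distances exceed $2\rho$. So $\phi$ maps the term of $\sigma_x$ with index $1$ to a term of $\sigma_{x'}$, say with index $\gamma$. Comparing norms, the two coefficients agree. Then $\gamma^{-1}\phi$ preserves $\sigma$, whence $\phi=\gamma$ and $\sigma_{x'}=\sigma_{\gamma x}$.
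\end{proof}

By the conformal method \cite{York}, the pair
$$h_x=\psi_x^4\,h_0,\qquad K_x=h_x+\psi_x^{-2}\sigma_x$$
solves the vacuum constraints, with $H=3$, provided that $\psi_x>0$ solves
\begin{equation}\label{e:lich}
8\Delta\psi=6\psi^5-6\psi-|\sigma_x|^2\psi^{-7}.
\end{equation}
Here the Laplacian and the norm are those of $h_0$.

\begin{lemma}\label{l:lich}
Equation \eqref{e:lich} has a unique bounded solution $\psi_x\geq1$. The data $(h_x,K_x)$ are complete, $\Gamma$-equivariant and continuous in $x$. Two of them are isomorphic if and only if the parameters lie in the same $\Gamma$-orbit.
\end{lemma}
\begin{proof}
The constant $1$ is a subsolution, and a large constant $C$, independent of $x$, is a supersolution. Solving on an exhaustion by balls gives a solution with $1\leq\psi\leq C$.

For $\psi\geq1$, the derivative of the right-hand side of \eqref{e:lich} with respect to $\psi$ is at least $24$. So the difference $\zeta$ of two bounded solutions satisfies $8\Delta\zeta=c\,\zeta$ with $c\geq24$. The function $\beta=\cosh d(o,\cdot)$ is proper and $8\Delta\beta=24\beta$. Hence $\pm\zeta-\eta\beta$ has no positive maximum for $\eta>0$, and $\zeta=0$. Uniqueness gives equivariance. Together with interior elliptic estimates, it also gives continuity.

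An isomorphism of data is a conformal diffeomorphism of $\Hy^3$, hence an isometry $\phi$ of $h_0$ by Liouville's theorem. It must then preserve the factors $\psi$, and so $\phi_*\sigma_x=\sigma_{x'}$. Now apply Lemma \ref{l:TT}.
\end{proof}

\subsection{The development determines the data}

Let $M_x$ be the maximal development of $(h_x,K_x)$, and let $\Sigma_x$ be its initial hypersurface.

\begin{lemma}\label{l:slab}
There is $\epsilon>0$ such that, for all $x$, the normal exponential map embeds $(-\epsilon,\epsilon)\times\Sigma_x$ in $M_x$. The induced metric $-dt^2+h_x(t)$ is globally hyperbolic and depends continuously on $x$. The metrics $h_x(t)$ are uniformly equivalent to $h_0$, and their derivatives of each order are uniformly bounded.
\end{lemma}
\begin{proof}
Let $C\subset\Hy^3$ be compact with $\Gamma C=\Hy^3$. By Cauchy stability and the compactness of $2^\Gamma$, there is $\epsilon>0$ such that the normal exponential map is defined and nonsingular on $[-\epsilon,\epsilon]\times C$ for all $x$. By equivariance, the same holds on $[-\epsilon,\epsilon]\times\Hy^3$. By Cauchy stability, the pulled-back metric depends continuously on $x$. The uniform bounds follow from compactness and equivariance. They imply that $t=0$ is a Cauchy hypersurface of the open slab. The slab is thus a globally hyperbolic development of the data. So it embeds in $M_x$, necessarily by the normal exponential map.
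\end{proof}

The next lemma adapts the uniqueness argument of Brill and Flaherty \cite{BF} to non-compact hypersurfaces.

\begin{lemma}\label{l:cmc}
Every isometry of spacetimes $M_{x'}\to M_x$ maps $\Sigma_{x'}$ onto $\Sigma_x$.
\end{lemma}
\begin{proof}
Identify the two spacetimes. We obtain two Cauchy hypersurfaces $\Sigma,\Sigma'$ with $H=3$, each with a slab as in Lemma \ref{l:slab}. If they differ, we may assume that $\Sigma'$ meets $I^+(\Sigma)$. Let $u$ be the Lorentzian distance from $\Sigma$. It is continuous, and where positive it is realized by a timelike geodesic. Put $L=\sup_{\Sigma'}u>0$. Hawking's estimate \cite[Theorem 14.55A]{ON}, applied to the past of $\Sigma'$, gives $L\leq1$.

Let $0<\eta<\min(L,\epsilon)$ and choose $p\in\Sigma'$ with $u(p)>L-\eta/2$. Let $\chi:\Sigma'\to[0,1]$ vanish at $p$ and equal $1$ outside the hyperbolic unit ball around $p$, with $C^2$ norm bounded independently of $p$. In the slab of $\Sigma'$, let $\Sigma''$ be the graph $t=-\eta\chi$. For small $\eta$ it is spacelike, and its mean curvature satisfies $H''\geq3-C\eta$, where $C$ does not depend on $p$ or $\eta$.

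Where $\chi=1$, the reverse triangle inequality gives $u\leq L-\eta$ on $\Sigma''$. Since $p\in\Sigma''$, the function $u|_{\Sigma''}$ attains a maximum $L'>L/2$ at some point $q$. The corresponding unit geodesic maximizes the length between $\Sigma$ and $\Sigma''$, and is orthogonal to both. Let $E_1,E_2,E_3$ be parallel orthonormal normal fields along it. Sum the second variations of length for the fields $(1+s)E_i(s)$, $0\leq s\leq L'$. As $\Ric=0$, we get
$$-3L'+(1+L')^2H''(q)-3\leq0 .$$
Therefore $3-C\eta\leq3/(1+L/2)$, which is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}(a) and (b)]
Isomorphic data have isometric maximal developments. By Lemma \ref{l:cmc}, the converse holds for the data $(h_x,K_x)$. So (a) follows from Lemma \ref{l:lich}.

For (b), use the open slabs of Lemma \ref{l:slab}. They are vacuum metrics on a fixed manifold diffeomorphic to $\R^4$, and they are equivariant and continuous in $x$. The suprema of the lengths of future-directed and of past-directed timelike curves from a point of a slab are $\epsilon-t$ and $\epsilon+t$. The two agree exactly at $t=0$. Hence any isometry between two slabs preserves the slice $t=0$. It preserves the time orientation as well, because $H=3$ there. So it induces an isomorphism of data, and Lemma \ref{l:lich} applies.
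\end{proof}

Corollary \ref{c:exact} follows from Theorem \ref{t:upper}, parts (a) and (b) of Theorem \ref{t:lower}, and (D3).

\section{Complete observables for closed universes}\label{s:closed}

\subsection{Canonical sets of anchors}

For a frame $y$, let $\gamma_y$ be the geodesic with initial velocity $e_0$. Put
$$\tau^\pm(p)=\vol\,I^\pm(p),\qquad V(y)=\vol\big(I^+(\gamma_y(0))\cap I^-(\gamma_y(1))\big),$$with values in $(0,\infty]$. For positive rationals $c,s$, define the following open subsets of $P$:
\begin{align*}
A^-_{c,s}&=\mathrm{int}\,\{y:\ \tau^-(\gamma_y(0))>c,\ \ \tau^-(\gamma_y(s))\leq2c\},\\
A^+_{c,s}&=\mathrm{int}\,\{y:\ \tau^+(\gamma_y(s))>c,\ \ \tau^+(\gamma_y(0))\leq2c\},\\
A^0_{c}&=\mathrm{int}\,\{y:\ V(y)\leq c\}.
\end{align*}
Each condition includes the existence of the points of $\gamma_y$ involved. Enumerate all these sets as $A_1,A_2,\dots$ They are preserved by isometries.

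\begin{lemma}\label{l:Aborel}
In an anchored family, each $A_i$ is a Borel field.
\end{lemma}
\begin{proof}
A compact subset of $I^\pm(p)$ remains in $I^\pm(p)$ when $p$ moves slightly and the metric changes slightly in $C^0$ on a suitable compact set. Also, $\gamma_y(s)=\pi(y\cdot v)$ for a fixed $v\in\R^N$. Hence, as in Lemma \ref{l:semi}, the functions $\tau^\pm(\gamma_y(s))$ and $V(y)$, evaluated at $y=b_x\cdot\omega$, have open domains and are lower semicontinuous in $(x,\omega)$. They are also lower semicontinuous on each $P_x$.

Thus $A_i$ is the interior of a set $\{y\in O:\alpha(y)\leq c'\}$, where $O\subset P_x$ is open and $\alpha$ is lower semicontinuous on $O$. This set is closed in $O$. By Lemma \ref{l:dense}, $y_w\in A_i$ if and only if $y_w\in O$ and there is a rational $\rho>0$ such that $\alpha(y_{w'})\leq c'$ for all $y_{w'}\in O\cap B(y_w,\rho)$. This is a Borel condition on $x$.
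\end{proof}

Call $A\subset P$ {\em bounded} if $\iota(A)\subset\iota(C)$ for some compact $C\subset P$. This property is invariant under isometries. It holds if and only if $[A]$ is contained in a finite union of sets $[B_w]$, so it is a Borel condition for Borel fields. Define
$$\Ob(x)=[A_i(x)],\quad\hbox{where $i$ is the first index such that $A_i(x)$ is nonempty and bounded},$$
and put $\Ob(x)=\emptyset$ if there is no such index.

\begin{proposition}\label{p:obs}
The map $\Ob:X\to\K(Z)$ is a Borel observable. If $\Ob(x)=\Ob(x')\neq\emptyset$, then $x\cong x'$.
\end{proposition}
\begin{proof}
It is invariant by construction, and Borel by Lemmas \ref{l:field} and \ref{l:Aborel}. By boundedness, $\Ob(x)\subset\iota(P_x)$. The last assertion then follows from Proposition \ref{p:code}.
\end{proof}

\subsection{Finite volume and mean curvature}

\begin{proof}[Proof of Theorem \ref{t:closed}]
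By Proposition \ref{p:obs}, it suffices to show that some $A_i$ is nonempty and bounded.

{\em Case (a).} By symmetry, assume $\vol\,I^-(\Sigma)<\infty$. Then $\tau^-$ is finite, because $J^-(p)\cap J^+(\Sigma)$ is compact. It is continuous by dominated convergence, since the causal relation is closed and $\partial I^-(p)$ has measure zero. It does not decrease along future-directed causal curves, so $\tau^-\geq c_0:=\min_\Sigma\tau^->0$ on $J^+(\Sigma)$. Let $T:M\to\R$ be a surjective Cauchy time function. Its slabs are compact, and
$$\tau^-(p)\leq\vol\{T<T(p)\}\longrightarrow0\qquad\hbox{as }T(p)\to-\infty .$$
Fix a positive rational $c<c_0/2$. Then $C=\{c\leq\tau^-\leq2c\}$ is compact, and $\tau^-$ takes values in $(c,2c)$. In particular, $A^-_{c,s}\neq\emptyset$ for small $s$.

If $y\in A^-_{c,s}$, then $\gamma_y([0,s])\subset C$. We claim that the anchors $e_0$ of these frames are bounded. Otherwise, there is a sequence of anchors $\beta_jn_j$ with $\beta_j\to\infty$ and $n_j$ converging to a lightlike vector $n$. The geodesic with initial velocity $n_j$ stays in $C$ on $[0,s\beta_j]$. So the future-inextensible geodesic with initial velocity $n$ stays in $C$, which global hyperbolicity forbids. The frames with a given anchor form a compact set, and hence $A^-_{c,s}$ is relatively compact.

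{\em Case (b).} Put $\beta=dt(e_0)$, so that $t$ increases by $\beta$ along $\gamma_y([0,1])$. Then
$$(\beta-2\,\mathrm{diam}\,\Sigma)\,\vol\,\Sigma\ \leq\ V(y)\ \leq\ \beta\,\vol\,\Sigma .$$
Thus $A^0_c\neq\emptyset$ for large $c$, and $\beta$ is bounded on it. Time translations move each frame of $A^0_c$ into a fixed compact set. So $A^0_c$ is bounded.

{\em Vacuum data.} Let $\Sigma$ be a compact spacelike Cauchy hypersurface of the development, with data $(h,K)$. By symmetry, assume $H\geq0$.

Suppose first that $H\geq H_0>0$. Every point of $I^-(\Sigma)$ lies on a maximizing normal geodesic of $\Sigma$. By Raychaudhuri's equation, such a geodesic has length at most $3/H_0$, and the Jacobian of the normal exponential map along it is at most $1$. Therefore $\vol\,I^-(\Sigma)\leq3\,\vol(\Sigma)/H_0$ (compare \cite{TG}), and (a) holds.

If $H\geq0$ and $K\not\equiv0$, solve $\Delta\varphi-|K|^2\varphi=1$ on $\Sigma$. Displacing $\Sigma$ by $s\varphi$ along the future unit normal gives mean curvature $H+s+O(s^2)$. This is positive for small $s>0$, and we are in the previous case.

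If $K\equiv0$ and $\Ric(h)\not\equiv0$, use Gaussian coordinates. There $\partial_tH=-|K|^2$, and $\partial_tK=-\Ric(h)$ at $t=0$. So the slices with small $t<0$ have $H\geq0$ and $K\not\equiv0$.

Finally, if $K\equiv0$ and $\Ric(h)\equiv0$, the development is the product in (b).
\end{proof}

\begin{remark}\label{r:open}
There are closed vacuum universes with no Cauchy hypersurface of constant mean curvature \cite{CIP}. Theorem \ref{t:upper} applies to them, but we do not know whether $\C(\Sigma)$ has a complete Borel observable for every closed $\Sigma$. Any proof must use the field equations, by Theorem \ref{t:lower}(c). We also leave open the existence of complete observables for asymptotically flat data.
\end{remark}

\appendix
\section{Closed universes of maximal complexity}\label{a:dS}

We prove Theorem \ref{t:lower}(c). Let $(dS,g_{dS})$ be the hyperquadric $\langle Y,Y\rangle=1$ of $\R^{1,4}$. Let the lattice $\Gamma$ of \S\ref{s:lower} act on $(Y^0,\dots,Y^3)$, fixing $Y^4$. The set
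$$R=\{Y\in dS:\ Y^0>0,\ 2\leq Y^4\leq3\}\cong[2,3]\times\Hy^3$$
is closed in $dS$, and $\Gamma$ acts on it freely and properly. Choose a smooth function $f\geq0$ such that $\{f>0\}$ is a small ball in the interior of $R$, whose closure is disjoint from its translates. We may arrange that there are five linearly independent points in the ball, each of which is the only critical point of $f$ on its level. Then no nontrivial element of $O(1,4)$ preserves $f$. Put
$$f_x=\sum_{\gamma\in\Gamma}\big(1+x(\gamma)\big)f\circ\gamma^{-1},\qquad g_x=e^{2f_x}g_{dS}.$$
The sum is locally finite on $dS$. So the metrics $g_x$ are smooth and globally hyperbolic, and the map $x\mapsto g_x$ is continuous and equivariant.

Suppose that $\phi^*g_{x'}=g_x$. Then $\phi^*g_{dS}=u^{-2}g_{dS}$, where $u=\exp(f_{x'}\circ\phi-f_x)$ is bounded. Both metrics are Einstein, so the trace-free Hessian of $u$ vanishes. The solutions of this equation on $dS$ are the restrictions of the affine functions of $\R^{1,4}$. Hence $u$ is constant, and $u=1$ because the curvatures agree. Therefore $\phi\in O(1,4)$ and $f_{x'}\circ\phi=f_x$.

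Now $\phi$ maps the component $\{f>0\}$ of $\{f_x>0\}$ onto a component $\gamma\{f>0\}$ of $\{f_{x'}>0\}$. Comparing maxima gives $x(1)=x'(\gamma)$. Then $\gamma^{-1}\phi$ preserves $f$, so that $\phi=\gamma$ and $x'=\gamma x$. Thus $x\mapsto g_x$ reduces the shift relation to isometry, and (D1) concludes the proof. \qed

\end{document}
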